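\documentclass[10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\fh}{\mathfrak h}
\allowdisplaybreaks

\title[On the Markov gap of Chern insulators]{On the Markov gap of the Landau Hamiltonian and of Chern insulators}
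\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the tripartite entanglement of a gapped ideal Fermi gas in the plane with Chern number $\nu$. Siva, Zou, Soejima, Mong and Zaletel conjectured that the Markov gap of two large adjacent regions, minimised over unitaries acting near the two trijunctions, equals $\frac{|\nu|}3\ln2$. We prove this for quasi-free unitaries. The lower bound requires no translation invariance. The matching upper bound holds for all periodic systems with $\nu\ne0$, including the Landau Hamiltonian. The main step is a sharp inequality for the two conditional mutual informations $I_1,I_2$ at a point where four regions meet, namely $e^{-6I_1/|\nu|}+e^{-6I_2/|\nu|}\le1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The entanglement entropy of filled Landau levels grows like the length of the boundary of the region \cite{CE,LSS}. Pfeiffer \cite{Pf} showed that decaying electric and magnetic perturbations do not affect this law. Its coefficient, however, is not a topological invariant. To see the topological phase, one combines several entropies in such a way that the boundary terms cancel.

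One such combination is the \emph{Markov gap} $\cM=S_R(A:B)-I(A:B)$ of two regions $A,B$, see \cite{Zou,HPS}. Here $I(A:B)$ is the mutual information and $S_R(A:B)$ is the reflected entropy of Dutta and Faulkner \cite{DF}. For adjacent regions, only the two points at which $A$, $B$ and their complement meet are expected to contribute. Siva, Zou, Soejima, Mong and Zaletel \cite{Siva} proposed to minimise $\cM$ over unitaries, called \emph{smoothers}, which act near these points. They conjectured that the result is $\frac{c_+}3\ln2$, where $c_+$ is the least total central charge of an edge of the system. For an ideal Fermi gas with Chern number $\nu$ one has $c_+=|\nu|$, and they confirmed the value numerically with quasi-free smoothers.

The same value arises when the state is modelled by its conformal edge theory \cite{Liu}, but this does not show that no state does better. Li, Lin, McGreevy and Shi \cite{LLMS} found an obstruction to exact Markov properties in chiral states; see also \cite{Yang} on approximate Markovianity. We know of no earlier proof of a lower bound with the conjectured constant.

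Our main result is Theorem~\ref{main}. It proves the conjecture in the setting in which it was tested, that is, for ideal Fermi gases and quasi-free smoothers. The lower bound also covers disordered systems with a spectral gap. Interacting ground states and smoothers which are not quasi-free are not treated.

The lower bound follows from Theorem~\ref{junction}, which improves strong subadditivity by a topological term. The combination of entropies occurring there was introduced by Lin and McGreevy \cite{LM}, who argued that conformal ground states are its critical points. It is used in \cite{KLLMS} to define a central charge. We show that the chiral Fermi field is a global minimiser among quasi-free states of the same index.

The analytic basis is the idea behind Pfeiffer's stability theorem \cite{Pf}. The entropy function is singular at $0$ and $1$, but bounds in $p$-Schatten quasi-norms with small $p$ allow one to pass from a solvable system to a perturbed one in spite of this. Our solvable systems are those with only bipartite entanglement. In Section~\ref{estimates} we show that every configuration of index zero is such a perturbation of one of them. This gives us control not only of entropies, but also of overlaps of states evolved by modular flows.

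The constant arises as follows. A certain overlap depends on two real times $s,t$. An inequality of Lin, Kim and Hsieh \cite{LKH} continues it to a bounded analytic function of $s$. It does the same in $t$, but only after the flows have been reordered. The reordering costs a phase $e^{-i\pi\nu st/3}$, which is related to the modular commutator \cite{KSKA,FZG}. Complex interpolation, whose use for entropy inequalities we take from \cite{JRSWW}, turns this phase into the lower bound. This is explained in Section~\ref{Ansatz}.

\section{Notations and preliminaries}

All Hilbert spaces are separable. We set $h(t)\coloneqq-t\ln t-(1-t)\ln(1-t)$ on $(0,1)$ and $h\coloneqq0$ elsewhere. The $p$-Schatten (quasi-)norm is $\|\cdot\|_p$, and $\|\cdot\|_\infty$ is the operator norm.

Let $\cS$ be the ideal of operators $K$ with $\|K\|_p<\infty$ for all $p>0$. We write $K\equiv K'$ if $K-K'\in\cS$. A family lies in $\cS$ \emph{uniformly} if each quasi-norm is bounded on it. We have
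\begin{equation}\label{interpol}
\|K\|_1\le\|K\|_\infty^{1/2}\|K\|_{1/2}^{1/2}.
\end{equation}
Hence, if a family lies in $\cS$ uniformly and converges in operator norm, then it converges in trace norm, and the traces and Fredholm determinants converge.

A continuous function $f$ on $\R$ is \emph{admissible} if there are a finite set $\Sigma\neq\emptyset$ and $\gamma\in(0,1)$ such that $f$ is smooth outside $\Sigma$ and, on bounded intervals, $|f^{(k)}(t)|\le C_k\operatorname{dist}(t,\Sigma)^{\gamma-k}$ for all $k\ge1$. Examples are $h$ and $|t|^{1/2}$.

\begin{proposition}[Sobolev, Theorem 2.4 in \cite{Sob}]\label{sobolev}
Let $f$ be admissible, $0<\sigma<\gamma$ and $0<p\le1$. For bounded self-adjoint operators $K,K'$,
\[
\|f(K)-f(K')\|_p\le\mathrm{const}\,\|K-K'\|_{\sigma p}^\sigma .
\]
The constant depends only on $p,\sigma,\gamma,\Sigma$, finitely many $C_k$ and a bound for the operator norms. In particular, $K\equiv K'$ implies $f(K)\equiv f(K')$.
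\end{proposition}

For odd $f$ and any bounded $K$ with polar decomposition $V|K|$, put $f(K)\coloneqq Vf(|K|)$. This is a corner of $f$ applied to $\left(\begin{smallmatrix}0&K^*\\K&0\end{smallmatrix}\right)$, so the proposition applies to it as well.

\begin{proposition}[Helton--Howe \cite{HH}, Carey--Pincus \cite{CP}]\label{pincus}
Let $F,G$ be bounded operators. If $F-G$ is trace class, then $\det(e^Fe^{-G})=e^{\tr(F-G)}$. If $[F,G]$ is trace class, then $\det(e^Fe^Ge^{-F}e^{-G})=e^{\tr[F,G]}$.

Let $x,y$ be bounded and self-adjoint with $[x,y]$ trace class. Then there is a compactly supported $g\in L^1(\R^2)$ such that, for smooth functions $f_1,f_2$,
\[
\tr[f_1(x),f_2(y)]=\frac1{2\pi i}\int_{\R^2}f_1'(\lambda_1)f_2'(\lambda_2)g(\lambda)\,d\lambda .
\]
Outside the essential spectrum of $x+iy$, we have $g(\lambda)=-\ind(x+iy-\lambda_1-i\lambda_2)$.
\end{proposition}

Let $\cH=\cH_A\oplus\cH_B\oplus\cH_C\oplus\cH_D$. The four projections $A,B,C,D$ are called \emph{regions} and are ordered cyclically. A \emph{frame} is an isometry $E\colon\fh\to\cH$. It describes the Slater state with Fermi projection $EE^*$. For a sum $X$ of regions, let
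\[
x_X\coloneqq E^*XE,\qquad n_X\coloneqq XEE^*X .
\]
In subscripts, $AB$ stands for $A+B$. We abbreviate $x_A,x_B,x_C,x_D$ by $a,b,c,d$, so that $a+b+c+d=1$. Enlarging the spaces $\cH_X$ without changing $E$ is called \emph{adding empty modes}.

\begin{definition}
A frame is a \emph{junction} if $ac$, $bd$ and all products of three different operators among $a,b,c,d$ lie in $\cS$. It is \emph{exact} if all these products vanish.
\end{definition}

For a junction, $a+b+c+d=1$ gives $[a,b]\equiv[b,c]\equiv[c,d]\equiv[d,a]$. Multiplying these commutators on the right by $c,d,a,b$, respectively, and adding, we get $[a,b]\equiv0$. Thus $a,b,c,d$ commute modulo $\cS$. For an exact junction they commute. By the spectral theorem, an exact junction is therefore a direct sum of four frames, each of which has its range in two adjacent regions.

In the Calkin algebra, $Z\coloneqq a+ib-c-id$ is normal. Its spectrum lies on the boundary of the square with vertices $\pm1,\pm i$, and $a,b,c,d$ are the piecewise linear functions of $Z$ which equal $1$ at one vertex and $0$ at the others. The \emph{index} of the junction is $\nu(E)\coloneqq\ind Z$. If the closed polygon with vertices $\mu_A,\mu_B,\mu_C,\mu_D\in\mathbb C$ avoids $0$ and winds $k$ times around it, then a homotopy gives
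\begin{equation}\label{winding}
\ind(\mu_Aa+\mu_Bb+\mu_Cc+\mu_Dd)=k\,\nu(E).
\end{equation}

\section{Setting and main result}

For a junction $E$, we define
\begin{align}
I_1(E)&\coloneqq\tr\big(h(a+b)+h(b+c)-h(b)-h(d)\big),\label{I1}\\
I_2(E)&\coloneqq\tr\big(h(a+b)+h(b+c)-h(a)-h(c)\big).\label{I2}
\end{align}
If the entropies $S_X=\tr h(x_X)=\tr h(n_X)$ are finite, these are the conditional mutual informations $I(A:C|B)$ and $I(B:D|A)$.

Regard $n\coloneqq n_{AB}$ as an operator on $\cH_A\oplus\cH_B$. The \emph{mirror} of $E$ is the frame
\[
\tilde E\coloneqq\begin{pmatrix}\sqrt n\\ \sqrt{1-n}\end{pmatrix}\colon\cH_A\oplus\cH_B\to(\cH_A\oplus\cH_B)\oplus(\cH_A\oplus\cH_B).
\]
Its regions are, in cyclic order, the first copy of $\cH_A$, the first copy of $\cH_B$, the second copy of $\cH_B$ and the second copy of $\cH_A$. It describes the canonical purification of the state on $A\cup B$, and $S_R(A:B)$ is the entropy of the two copies of $\cH_A$ taken together \cite{BC}. We put
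\begin{equation}\label{defM}
\cM(E)\coloneqq\tfrac12\big(I_1(\tilde E)+I_2(\tilde E)\big).
\end{equation}
If $n\in\cS$, all entropies are finite by Proposition~\ref{sobolev}, and \eqref{defM} is the Markov gap $S_R(A:B)-S_A-S_B+S_{AB}$. The following lemma is proved in Section~\ref{estimates}.

\begin{lemma}\label{welldef}
Let $E$ be a junction. The operators in \eqref{I1} and \eqref{I2} lie in $\cS$, and $\tilde E$ is a junction with $\nu(\tilde E)=\nu(E)$. The numbers $I_1,I_2,\cM$ are additive under direct sums, vanish for exact junctions, and depend only on the unitary equivalence class of $(a,b,c,d)$.
\end{lemma}

Now let $\cH=\ell^2(\Z^2;\mathfrak k)$, and let $1_j$ be the projection onto the cell $j\in\Z^2$. The choice $\mathfrak k=L^2([0,1]^2)$ gives $L^2(\R^2)$. We identify a projection with the frame given by the inclusion of its range.

\begin{definition}
An orthogonal projection $P$ on $\cH$ is \emph{local} if, for all $p,N>0$,
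\[
\sup_{j,k\in\Z^2}(1+|j-k|)^N\|1_jP1_k\|_p<\infty .
\]
It is \emph{periodic} if, for each $k\in\Z^2$, it commutes with a unitary $T_k$ satisfying $T_k1_jT_k^*=1_{j+k}$ for all $j$.
\end{definition}

The Chern number $\nu(P)$ is the index of $PuP$ on $\Ran P$, where $u(j)\coloneqq(j_1+ij_2)/|j|$ and $u(0)\coloneqq1$, see \cite{ASS}. A \emph{smoother} of radius $R$ at $q\in\Z^2$ is a unitary on $\cH$ which acts as the identity on all cells with $|j-q|\ge R$. For a positive integer $L$, we partition $\Z^2$ into
\begin{equation}\label{geometry}
\begin{aligned}
A&=[-L,0)\times[-L,L),& B&=[0,L)\times[-L,L),\\
D&=\{j_1<0\}\setminus A,& C&=\{j_1\ge0\}\setminus B.
\end{aligned}
\end{equation}
Near each of the points $q_\pm\coloneqq(0,\pm L)$, this agrees with a partition into four quadrants.

\begin{lemma}\label{local}
\textup{(a)} Let $H=(-i\nabla-\mathbf A)^2+V$ on $L^2(\R^2)$, with real $\mathbf A\in L^2_{\mathrm{loc}}$ and $V\in L^\infty$. If $\mu\notin\sigma(H)$, then $1_{\le\mu}(H)$ is local.

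\textup{(b)} A local projection $P$ is a junction for the partition \eqref{geometry}, uniformly in $L$. It is a junction for four quadrants in cyclic order, uniformly in the vertex, and then its index is $\pm\nu(P)$.
\end{lemma}

We prove this in Appendix~\ref{appB}. The main result rests on three theorems. The first one is the subject of Section~\ref{Ansatz}, and the other two are proved in Section~\ref{last}.

\begin{theorem}\label{junction}
Every junction of index $\nu$ satisfies
\begin{equation}\label{linear}
(1-\eta)I_1+\eta I_2\ge\frac{|\nu|}6h(\eta)\qquad(0<\eta<1).
\end{equation}
For $\nu\ne0$, this is equivalent to
\begin{equation}\label{power}
e^{-6I_1/|\nu|}+e^{-6I_2/|\nu|}\le1,
\end{equation}
and every pair $(I_1,I_2)$ with equality in \eqref{power} occurs.
\end{theorem}

\begin{theorem}\label{attain}
Let $P$ be local with $\nu(P)\ne0$, and partition $\Z^2$ into four quadrants with vertex $q$. The infimum of $\cM(UPU^*)$ over all smoothers $U$ at $q$, of any radius, is at most $\frac{|\nu(P)|}6\ln2$.
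\end{theorem}

For smoothers $U_\pm$ at $q_\pm$, let $\cM_L(U_+,U_-)$ be the Markov gap of $U_+U_-PU_-^*U_+^*$ for the partition \eqref{geometry}. Let $\cM^\pm(U_\pm)$ be the number \eqref{defM} for $U_\pm PU_\pm^*$ and the quadrants at $q_\pm$.

\begin{theorem}\label{decouple}
Let $P$ be local and $R\ge0$. Uniformly in the smoothers of radius $R$,
\[
\cM_L(U_+,U_-)-\cM^+(U_+)-\cM^-(U_-)\to0\qquad(L\to\infty).
\]
\end{theorem}

Let $\cM_{L,R}$ be the infimum of $\cM_L(U_+,U_-)$ over the smoothers of radius $R$. Thus $\cM_{L,0}$ is the Markov gap of the ground state itself. Here is our main result.

\begin{theorem}\label{main}
Let $P$ be a local projection with Chern number $\nu$. For every $R\ge0$,
\[
\liminf_{L\to\infty}\cM_{L,R}\ge\frac{|\nu|}3\ln2 .
\]
If $P$ is periodic and $\nu\ne0$, then
\[
\lim_{R\to\infty}\lim_{L\to\infty}\cM_{L,R}=\frac{|\nu|}3\ln2 .
\]
\end{theorem}

The projection onto $N$ Landau levels has $|\nu|=N$, see \cite{ASS}, and the index is constant as long as the gap stays open. Together with Lemma~\ref{local} and magnetic translations, this gives the following.

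\begin{corollary}
Let $H_0$ be the Landau Hamiltonian with field $B_0>0$, let $\|V\|_\infty<B_0$, and let $P=1_{\le2NB_0}(H_0+V)$ with an integer $N\ge1$. Then $\liminf_L\cM_{L,R}\ge\frac N3\ln2$ for every $R$. If $V$ is $\Z^2$-periodic, then $\lim_R\lim_L\cM_{L,R}=\frac N3\ln2$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
The projections $U_\pm PU_\pm^*$ are local. They have Chern number $\nu$, since $(U_\pm-1)P$ is compact. By Lemmas~\ref{local} and~\ref{welldef}, their mirrors for the quadrants at $q_\pm$ are junctions of index $\nu$ or $-\nu$. Inequality \eqref{linear} with $\eta=\frac12$ gives $\cM^\pm(U_\pm)\ge\frac{|\nu|}6\ln2$. The first claim now follows from Theorem~\ref{decouple}.

If $P$ is periodic, the infimum $m_\pm(R)$ of $\cM^\pm$ over the smoothers of radius $R$ does not depend on $L$. Hence $\cM_{L,R}\to m_+(R)+m_-(R)$. By Theorem~\ref{attain} and the lower bound, $m_\pm(R)$ decreases to $\frac{|\nu|}6\ln2$.
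\end{proof}

\section{The Ansatz for the proof of Theorem~\ref{junction}}\label{Ansatz}

In this section we derive Theorem~\ref{junction} from four statements, whose proofs are postponed. For a sum $X$ of regions and $s\in\R$, we define the \emph{flow}
\begin{equation}\label{flow}
\cF_X^sE\coloneqq XE\,x_X^{is}+(1-X)E\,(1-x_X)^{is}=g_s(XE)+g_s((1-X)E),
\end{equation}
where $0^{is}\coloneqq1$ and $g_s(t)\coloneqq t|t|^{2is}$. The function $g_s$ is odd and admissible, although $t^{is}$ is discontinuous at $0$.

The flow maps frames to frames and is a one-parameter group. It satisfies $\cF_X^s=\cF_{1-X}^s$ and $\cF_X^s(EW)=(\cF_X^sE)W$ for unitary $W$. It leaves $n_X$ and $n_{1-X}$ unchanged, and hence also $n_A,n_B,n_C,n_D$.

For frames $E'\equiv E$, let $\langle E',E\rangle\coloneqq\det(E'^*E)$. Its modulus is at most $1$. We set
\begin{align*}
\cG_1^s&\coloneqq\cF_B^s\cF_D^s\cF_{BC}^{-s},&
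\varphi_1(s,t)&\coloneqq\langle\cG_1^s\cG_2^tE,\cF_{AB}^{s+t}E\rangle,\\
\cG_2^t&\coloneqq\cF_A^t\cF_C^t\cF_{BC}^{-t},&
\varphi_2(s,t)&\coloneqq\langle\cG_2^t\cG_1^sE,\cF_{AB}^{s+t}E\rangle .
\end{align*}
We say that $X$ \emph{precedes} $Y$ if $X$, $Y$ and $1-X-Y$ are non-empty blocks of consecutive regions, in this cyclic order.

\begin{lemma}\label{flows}
Let $E$ be a junction of index $\nu$.
\begin{enumerate}
\item[(a)] Each $\cF_X^sE$ is a junction of index $\nu$, and $\cG_1^sE\equiv\cG_2^sE\equiv\cF_{AB}^sE$. In particular, $\varphi_1$ and $\varphi_2$ are well defined.
\item[(b)] If $X$ precedes $Y$, then $\cF_Y^t\cF_X^sE=(\cF_X^s\cF_Y^tE)\,\Omega$ with a unitary $\Omega\equiv1$, and $\det\Omega=e^{i\pi\nu st/12}$.
\item[(c)] If $E'\equiv E$ has the same $n_X$ as $E$, then $\langle\cF_X^sE',\cF_X^sE\rangle=\langle E',E\rangle$.
\item[(d)] $\varphi_1$ is continuous, and $\varphi_1(s,t)=1-i(sI_1+tI_2)+o(|s|+|t|)$.
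\end{enumerate}
\end{lemma}

Let $\cK$ be the set of pointwise limits of sequences of functions $s\mapsto f(is)$ on $\R$, where $f$ is entire and $|f|\le1$ on the strip $0\le\Re z\le\frac12$.

\begin{theorem}\label{strip}
If $E'\equiv E$ are junctions of index zero, then $\cK$ contains the function
\[
\Phi(s;E',E)\coloneqq\langle\cF_D^s\cF_{DA}^{-s}E',\cF_B^{-s}\cF_{AB}^sE\rangle .
\]
\end{theorem}

These two statements are proved in Section~\ref{estimates}, and the next two in Appendix~\ref{appA}.

\begin{lemma}\label{hardy}
For every $\nu\in\Z$ and $r>0$, there is a junction of index $\nu$ with
\[
I_1=\frac{|\nu|}6\ln\Big(1+\frac1r\Big),\qquad I_2=\frac{|\nu|}6\ln(1+r).
\]
For $r=1$, it also satisfies $\cM=\frac{|\nu|}6\ln2$.
\end{lemma}

\begin{lemma}\label{tube}
Let $\varphi\colon\R^2\to\mathbb C$ be continuous and $\beta,J_1,J_2\in\R$. Suppose that $s\mapsto\varphi(s,t)$ lies in $\cK$ for every $t$, that $t\mapsto e^{i\beta st}\varphi(s,t)$ lies in $\cK$ for every $s$, and that $\varphi(s,t)=1-i(sJ_1+tJ_2)+o(|s|+|t|)$. Then
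\[
(1-\eta)J_1+\eta J_2\ge\frac{|\beta|}{2\pi}h(\eta)\qquad(0<\eta<1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{junction}]
We first compare $\varphi_1$ and $\varphi_2$. Write $\omega(X,Y)=1=-\omega(Y,X)$ if $X$ precedes $Y$. We move each flow in $\cG_1^s$ past each flow in $\cG_2^t$, using Lemma~\ref{flows}(b) and $\cF_{BC}=\cF_{DA}$. The four pairs of single regions contribute
\[
\omega(B,A)+\omega(B,C)+\omega(D,A)+\omega(D,C)=0 .
\]
The flow $\cF_{BC}$ commutes with itself, and the remaining four pairs contribute
\[
-\omega(B,DA)-\omega(D,BC)-\omega(BC,A)-\omega(DA,C)=4 .
\]
Hence $\cG_2^t\cG_1^sE=(\cG_1^s\cG_2^tE)\Omega$ with $\det\Omega=e^{i\pi\nu st/3}$, and
\begin{equation}\label{anomaly}
\varphi_2(s,t)=e^{-i\pi\nu st/3}\varphi_1(s,t).
\end{equation}

Let $F,F'$ be junctions of index $-\nu$. We mark their overlaps by superscripts. By Lemma~\ref{flows}(c) with $X=B$,
\[
\varphi_1(s,t)\,\varphi_1^F(s,0)=\Phi\big(s;\,\cG_2^tE\oplus F,\ \cF_{AB}^tE\oplus F\big).
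\]
For fixed $t$, this lies in $\cK$ by Theorem~\ref{strip}. The relabelling $A\leftrightarrow B$, $C\leftrightarrow D$ exchanges $\cG_1$ and $\cG_2$ and reverses all indices. So, for fixed $s$, the function $\varphi_2(s,t)\varphi_2^{F'}(0,t)$ lies in $\cK$ as well.

By \eqref{anomaly} and Lemma~\ref{flows}(d), Lemma~\ref{tube} applies to
\[
\varphi(s,t)\coloneqq\varphi_1(s,t)\,\varphi_1^F(s,0)\,\varphi_2^{F'}(0,t)
\]
with $\beta=-\pi\nu/3$, $J_1=I_1(E)+I_1(F)$ and $J_2=I_2(E)+I_2(F')$. By Lemma~\ref{hardy}, we can make $I_1(F)$ and $I_2(F')$ arbitrarily small. This proves \eqref{linear}.

For $\nu\neq0$, the minimum over $\eta$ of the difference of the two sides of \eqref{linear} is $-\frac{|\nu|}6\ln(e^{-6I_1/|\nu|}+e^{-6I_2/|\nu|})$. This gives the equivalence with \eqref{power}. Lemma~\ref{hardy} provides the cases of equality.
\end{proof}

\section{Quasi-norm estimates}\label{estimates}

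We begin with a normal form modulo $\cS$, in the spirit of the Brown--Douglas--Fillmore theorem for the circle. Let $T$ be an isometry or a co-isometry on $\fh$. Then
\[
M\coloneqq|\Re T|+|\Im T|\ge(\Re T)^2+(\Im T)^2=\tfrac12(T^*T+TT^*)\ge\tfrac12 .
\]
We obtain $x_A(T),x_B(T),x_C(T),x_D(T)$ by multiplying $(\Re T)_+$, $(\Im T)_+$, $(\Re T)_-$, $(\Im T)_-$ on both sides by $M^{-1/2}$. These four operators are non-negative and sum to $1$.

Let $E$ be a frame. After adding empty modes, the polar decomposition gives $XE=V_Xx_X^{1/2}$ with isometries $V_X\colon\fh\to\cH_X$, for each of the four regions. We define the frame
\[
E_T\coloneqq\sum_XV_X\,x_X(T)^{1/2}.
\]
If $T$ is unitary, then $E_T$ is an exact junction.

\begin{lemma}\label{normal}
For every junction $E$, there is an isometry or co-isometry $T$ of index $\nu(E)$ with $E\equiv E_T$. If a family of frames satisfies the junction conditions uniformly, then $E-E_T\in\cS$ uniformly.
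\end{lemma}

\begin{proof}
Let $Q\coloneqq(a+c)^2+(b+d)^2$. Then $\frac12\le Q\le1$ and $Z^*Z\equiv ZZ^*\equiv Q$. The power series in $1-Q$ shows that $Q^{-1/4}$ commutes with $a,b,c,d$ modulo $\cS$. Hence $T_0\coloneqq Q^{-1/4}ZQ^{-1/4}$ satisfies $T_0^*T_0\equiv T_0T_0^*\equiv1$. So $T_0$ is congruent to the partial isometry in its polar decomposition. The dimensions of its kernel and cokernel are at most $\|T_0^*T_0-1\|_1$ and $\|T_0T_0^*-1\|_1$. We extend the partial isometry to an isometry or co-isometry $T\equiv T_0$.

Put $a_0\coloneqq Q^{-1/4}aQ^{-1/4}$, and define $b_0,c_0,d_0$ likewise. Then $\Re T\equiv a_0-c_0$ and $(\Re T)^2\equiv(a_0+c_0)^2$. Proposition~\ref{sobolev} gives $|\Re T|\equiv a_0+c_0$. Thus $(\Re T)_+\equiv a_0$ and $(\Re T)_-\equiv c_0$. The same argument applies to $\Im T$. It follows that $M\equiv Q^{-1/2}$ and $x_X(T)\equiv x_X$. Taking square roots gives $E\equiv E_T$. Every bound depends only on the quasi-norms in the definition of a junction.
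\end{proof}

An \emph{expression} $\Theta(E)$ is an operator built from $E$ and the regions by finitely many linear combinations, products, adjoints and admissible functions. It respects direct sums and is continuous in operator norm. By Proposition~\ref{sobolev}, it preserves congruence. This holds uniformly for a family of expressions of fixed length with bounded coefficients and uniformly admissible functions.

\begin{corollary}\label{transfer}
If an expression vanishes for all exact junctions, then it lies in $\cS$ for every junction. This holds uniformly for uniform families of junctions and expressions.
\end{corollary}

\begin{proof}
Let $E^{\mathrm{op}}$ be $E$ with the labels $B$ and $D$ exchanged. Then $E\oplus E^{\mathrm{op}}$ has index zero. By Lemma~\ref{normal}, it is congruent to an exact junction. Hence $\Theta(E)\oplus\Theta(E^{\mathrm{op}})\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{welldef}]
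Suppose that $E$ has its range in two adjacent regions. Then the operators in \eqref{I1} and \eqref{I2} vanish, since $h(t)=h(1-t)$. Moreover, $n$ either is a projection or commutes with $A$. In both cases $\tilde E$ is exact. By Corollary~\ref{transfer}, the operators lie in $\cS$ and $\tilde E$ is a junction whenever $E$ is a junction.

Let $\mu\coloneqq(e^{2\pi i/3}-1)A+(e^{4\pi i/3}-1)B$. The operators $1+KK'$ and $1+K'K$ have the same index, so \eqref{winding} gives $\nu(E)=\ind(1+E^*\mu E)=\ind(1+\mu n)$. As $E$ and $\tilde E$ have the same $n$, their indices agree.

Additivity is clear, and empty modes contribute nothing. After adding empty modes, two frames with the same $a,b,c,d$ differ by a unitary which commutes with the regions. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{flows}]
(a) Suppose that $E$ has its range in two adjacent regions $X,Y$. Then every flow acts either trivially or as $\cF_X^s$, and it leaves $a,b,c,d$ unchanged. In each of the four cases, one finds $\cG_1^sE=\cG_2^sE=\cF_{AB}^sE$. By Corollary~\ref{transfer}, these identities hold modulo $\cS$ for every junction.

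(b) Let $\cF_{X,\varepsilon}^s$ be the map \eqref{flow} with $g_s$ replaced by $t(\varepsilon+t^2)^{is}$, where $0<\varepsilon\le1$. These functions are uniformly admissible and converge to $g_s$ uniformly on $[-1,1]$. With $F\coloneqq\ln(\varepsilon+1-x_X)$, we have
\begin{equation}\label{regflow}
\cF_{X,\varepsilon}^sE=W_X^sEe^{isF},\qquad W_X^s\coloneqq X\Big(\frac{\varepsilon+n_X}{\varepsilon+1-n_X}\Big)^{is}+1-X .
\end{equation}
Let $G\coloneqq\ln(\varepsilon+1-x_Y)$. Since $XY=0$, the map \eqref{regflow} leaves $n_Y$ unchanged and replaces $x_Y$ by $e^{-isF}x_Ye^{isF}$. Thus
\[
\cF_{Y,\varepsilon}^t\cF_{X,\varepsilon}^sE=W_Y^tW_X^sEe^{itG}e^{isF}=(\cF_{X,\varepsilon}^s\cF_{Y,\varepsilon}^tE)\,\Omega_\varepsilon,
\]
where $\Omega_\varepsilon\coloneqq e^{-itG}e^{-isF}e^{itG}e^{isF}$. The operators
\[
\Omega_\varepsilon-1=(\cF_{X,\varepsilon}^s\cF_{Y,\varepsilon}^tE)^*(\cF_{Y,\varepsilon}^t\cF_{X,\varepsilon}^sE)-1
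\]
form a uniform family of expressions which vanish for exact junctions. By Corollary~\ref{transfer} and \eqref{interpol}, they converge in trace norm as $\varepsilon\to0$. The limit defines $\Omega$.

The essential spectrum of $x_X+ix_Y$ lies on the boundary of the triangle $\Delta$ with vertices $1,i,0$. By \eqref{winding}, the index is $\nu$ inside $\Delta$ and $0$ outside. Proposition~\ref{pincus} gives $\det\Omega_\varepsilon=e^{st\tr[F,G]}$ and
\[
\tr[F,G]=\frac{i\nu}{2\pi}\int_\Delta\frac{d\lambda}{(\varepsilon+1-\lambda_1)(\varepsilon+1-\lambda_2)}\longrightarrow\frac{i\nu}{2\pi}\int_0^1\frac{-\ln\lambda_1}{1-\lambda_1}\,d\lambda_1=\frac{i\pi\nu}{12}.
\]

(c) Primes refer to $E'$. Both frames have the same $W_X^s$. By \eqref{regflow} and Proposition~\ref{pincus},
\[
\langle\cF_{X,\varepsilon}^sE',\cF_{X,\varepsilon}^sE\rangle=\det(e^{-isF'}E'^*Ee^{isF})=\langle E',E\rangle\,e^{is\tr(F-F')}.
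\]
If $K_1\equiv K_1'$ and $K_2\equiv K_2'$, then cyclicity gives $\tr(K_1K_2-K_1'K_2')=\tr(K_2K_1-K_2'K_1')$. With $K_1=E^*X$ and $K_2=XEx_X^{k-1}$, we get
\[
\tr\big(x_X^k-(x_X')^k\big)=\tr\big(n_X^k-(n_X')^k\big)=0\qquad(k\ge1).
\]
The power series of the logarithm yields $\tr(F-F')=0$. Now let $\varepsilon\to0$, using \eqref{interpol}.

(d) Continuity follows from Corollary~\ref{transfer} and \eqref{interpol}. Write $\cF_X^sE=E+s\mathcal D_X^sE$. The functions $(g_s-g_0)/s$ are uniformly admissible for $|s|\le1$, and they converge uniformly on $[-1,1]$ as $s\to0$. The limit satisfies $E^*\mathcal D_X^0E=-ih(x_X)$. Expanding one flow at a time, we see that
\[
\Theta_{s,t}(E)\coloneqq\frac{\cF_{AB}^{s+t}E-\cG_1^s\cG_2^tE}{|s|+|t|},\qquad0<|s|+|t|\le1,
\]
is a uniform family of expressions. It vanishes for exact junctions, so it lies in $\cS$ uniformly. Let $O_1,O_2$ be the operators in \eqref{I1} and \eqref{I2}. The same expansion shows that
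\[
(\cG_1^s\cG_2^tE)^*\,\Theta_{s,t}(E)+i\,\frac{sO_1+tO_2}{|s|+|t|}\to0\qquad((s,t)\to0)
\]
in operator norm, and hence in trace norm. The claim follows from $\det(1+K)=1+\tr K+O(\|K\|_1^2)$.
\end{proof}

The Wold decomposition of the operator in Lemma~\ref{normal} is $T=T_\nu\oplus U$ on $\fh_\nu\oplus\fh_U$. Here $U$ is unitary, and $T_\nu$ is a sum of $|\nu|$ copies of the unilateral shift or of its adjoint.

\begin{lemma}\label{approx}
Let $E'\equiv E$ be junctions of index $\nu$. There are uniform families of junctions $E_k\to E$ and $E_k'\to E'$, converging in operator norm, with $E_k'-E_k\in\cS$ uniformly, such that
\[
E_k=G_k\oplus N_k,\qquad E_k'=G_k'\oplus N_k .
\]
Here $N_k$ is exact. The frames $G_k,G_k'$ are defined on $\fh_\nu\oplus\fh_k^0$ with $\dim\fh_k^0<\infty$, and their operators $x_X$ are congruent to $x_X(T_\nu)\oplus0$.
\end{lemma}

\begin{proof}
Choose unitaries $U_k\to U$ with finite spectrum. The frames $E_{T_\nu\oplus U_k}$ converge to $E_T$. They are junctions uniformly in $k$, since their first summand is fixed and the second is exact. Let $K_k$ and $K_k'$ consist of the first $k$ terms of the singular value decompositions of $E-E_T$ and $E'-E_T$. For large $k$, let $E_k$ and $E_k'$ be the isometries in the polar decompositions of $E_{T_\nu\oplus U_k}+K_k$ and $E_{T_\nu\oplus U_k}+K_k'$. They converge to $E$ and $E'$, and they are uniformly congruent to $E_{T_\nu\oplus U_k}$.

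Project the ranges of $K_k^*$, $K_k'^*$, $V_X^*K_k$ and $V_X^*K_k'$ onto $\fh_U$. Since $U_k$ has finite spectrum, the images lie in a finite-dimensional reducing subspace $\fh_k^0$ of $U_k$. Both $K_k$ and $K_k'$ vanish on $\fh_U\ominus\fh_k^0$, and their ranges are orthogonal to each $V_X(\fh_U\ominus\fh_k^0)$. So the restriction of $E_{T_\nu\oplus U_k}$ to $\fh_U\ominus\fh_k^0$ splits off as the exact summand $N_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strip}]
Apply Lemma~\ref{approx} with $\nu=0$. For an exact junction $N$, the two frames in $\Phi(s;N,N)$ coincide. By Corollary~\ref{transfer} and \eqref{interpol}, we therefore have
\[
\Phi(s;G_k',G_k)=\Phi(s;E_k',E_k)\to\Phi(s;E',E).
\]
So it suffices to find an entire function as in the definition of $\cK$ when $\fh$ and $\cH$ are finite-dimensional.

Let $\xi$ and $\chi$ be the Slater determinants of $E$ and $E'$ with respect to a fixed orthonormal basis of $\fh$. Then $\langle E',E\rangle=\langle\chi,\xi\rangle$. We order the modes as $D,A,B,C$ and identify the Fock space with a tensor product of four factors. An even operator belonging to consecutive regions then acts only on their factors. Let $\sigma_X$ and $\tau_X$ be the reduced density matrices of $\xi$ and $\chi$. All their powers are taken on their supports.

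Diagonalising $x_X$, with eigenvalues $\lambda_j$, we see that $\xi$ is, up to a phase, the wedge product of vectors $\lambda_j^{1/2}e_j+(1-\lambda_j)^{1/2}e_j'$. Those $e_j\in\Ran X$ and $e_j'\in\ker X$ which occur are orthonormal. Multiplying out gives the Schmidt decomposition. Hence $\sigma_X^{is}\xi$ is the Slater determinant of $\cF_X^sE$. Since flows do not change the states of single regions, we obtain $\Phi(s;E',E)=f(is)$, where
\[
f(z)\coloneqq\big\langle\chi,\ \tau_{DA}^z\tau_D^{-z}\,\sigma_B^{-z}\sigma_{AB}^z\,\xi\big\rangle .
\]
This function is entire and bounded on the strip, and $|f|\le1$ for $\Re z=0$.

For $\Re z=\frac12$, we follow \cite{LKH}. In an orthonormal basis of the factor $A$, write
\[
\sigma_B^{-z}\sigma_{AB}^z=\sum_{l,j}|l\rangle\langle j|\otimes K_{lj},\qquad\tau_{DA}^z\tau_D^{-z}=\sum_{k,l}L_{kl}\otimes|k\rangle\langle l| ,
\]
and let $\xi_j,\chi_k$ be the components of $\xi,\chi$. Taking partial traces over $A$ gives $\sum K_{lj}K_{lj}^*\le1$ and $\sum L_{kl}^*L_{kl}\le1$. The operators $K_{lj}$ and $L_{kl}$ commute, so
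\[
|f(z)|^2=\Big|\sum_{j,k,l}\langle K_{lj}^*\chi_k,L_{kl}\xi_j\rangle\Big|^2\le\sum_{j,k,l}\|K_{lj}^*\chi_k\|^2\sum_{j,k,l}\|L_{kl}\xi_j\|^2\le1 .
\]
By the three lines theorem, $|f|\le1$ on the strip.
\end{proof}

\section{Proof of Theorem~\ref{attain} and Theorem~\ref{decouple}}\label{last}

For the upper bound, we use the normal form to insert a nearly optimal junction into the given one. We then realise this change by a smoother.

\begin{proof}[Proof of Theorem~\ref{attain}]
Let $E$ be the frame of $P$, let $\nu\coloneqq\nu(E)\ne0$, and let $\delta>0$. Apply Lemma~\ref{approx} to the junction of Lemma~\ref{hardy} with index $\nu$ and $r=1$. By Corollary~\ref{transfer} and \eqref{interpol}, $\cM$ converges along the approximation. Hence some $G=G_k$ satisfies $\cM(G)<\frac{|\nu|}6\ln2+\delta$.

Attach a basis of $\fh_k^0$ to the beginning of one of the shift chains of $T_\nu$. This gives an operator on $\fh_\nu\oplus\fh_k^0$ which is unitarily equivalent to $T_\nu$ and differs from $T_\nu\oplus1$ by finite rank. So we may assume that $G$ is defined on $\fh_\nu$ and that its operators satisfy $x_X^G\equiv x_X(T_\nu)$.

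Now let $T_\nu\oplus U$ be the normal form of $E$, and set
\[
E'\coloneqq\sum_XV_X\big(x_X^G\oplus x_X(U)\big)^{1/2}.
\]
Then $E'\equiv E$, and $\cM(E')=\cM(G)$ by Lemma~\ref{welldef}.

The frame $E'$ may use the added empty modes, which we remove next. As $\nu\ne0$, the essential spectrum of $Z$ is the whole boundary of the square. Thus, for each region $X$, the essential spectrum of $x_X$ is $[0,1]$. The same then holds for $n_X$ on the original space $\cH_X$. Choose an orthonormal sequence $e_k\in\cH_X$ with $\|E^*e_k\|\le2^{-k}$. Let $J_X$ be an isometry from the enlarged space into $\cH_X$ which is the identity on $\cH_X\ominus\overline{\operatorname{span}}\{e_k\}$ and maps the rest into $\overline{\operatorname{span}}\{e_k\}$. With $J\coloneqq\bigoplus_XJ_X$, we have $E''\coloneqq JE'\equiv JE\equiv E$ and $\cM(E'')=\cM(G)$.

Let $P''\coloneqq E''E''^*$ and $W\coloneqq P''P+(1-P'')(1-P)$. Then $W\equiv1$, $WP=P''W$ and $W^*W=WW^*=1-(P-P'')^2$. The kernel of $W$ is the sum of $\Ran P\cap\ker P''$ and $\ker P\cap\Ran P''$. These spaces have the same finite dimension, because $E''^*E\equiv1$ has index zero. We extend the partial isometry of $W$ by a unitary exchanging them. The result is a unitary $e^{iK}$, with self-adjoint $K\in\cS$, which maps $\Ran P$ onto $\Ran P''$.

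Let $K_R$ be the compression of $K$ to the cells with $|j-q|<R$. Then $e^{iK_R}$ is a smoother, $e^{iK_R}-1\in\cS$ uniformly, and $e^{iK_R}\to e^{iK}$ in norm. By Corollary~\ref{transfer} and \eqref{interpol}, $\cM(e^{iK_R}E)\to\cM(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decouple}]
The smoothed projections are local, with bounds depending only on $P$ and $R$. Let $O$ be the operator whose trace is \eqref{defM}, extended by zero to $\cH$. It is obtained from the projection and the regions by algebraic operations and continuous functional calculus. Denote its values in the three situations by $O_L$, $O_+$ and $O_-$. They lie in $\cS$ uniformly, by Lemma~\ref{local}(b) and Corollary~\ref{transfer}. In view of \eqref{interpol}, it suffices to show that
\begin{equation}\label{normconv}
\|O_L-O_+-O_-\|_\infty\to0 .
\end{equation}

Regard $O$ as an element of the universal $C^*$-algebra generated by a projection $P$ and four projections with sum $1$. It vanishes in every representation in which $P$ is an exact junction. Hence it lies in the closed ideal generated by the words $PXPYP$, with $X,Y$ opposite, and $PXPYPY'P$, with $X,Y,Y'$ different. So, given $\delta>0$, there is a finite linear combination $Q$ of words, each containing two opposite regions, such that $\|O-Q\|_\infty\le\delta$ in every representation.

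Insert $1=\sum_j1_j$ before and after each letter of such a word. This gives a sum over paths of cells of fixed length, whose terms decay faster than any power of the diameter of the path. Each path visits two opposite regions. By \eqref{opposite} below, the paths which do not stay within distance $L/2$ of one vertex contribute $O(L^{-1})$ in operator norm. This holds for \eqref{geometry} and for the quadrants alike. For $L>4R$, a path which stays within distance $L/2$ of $q_\pm$ contributes the same to $Q_L$ and to $Q_\pm$. Thus $\|Q_L-Q_+-Q_-\|_\infty\to0$, uniformly in the smoothers. As $\delta$ was arbitrary, \eqref{normconv} follows.
\end{proof}

\appendix
\section{}\label{appA}

The first proof is a variant of the argument for the Malgrange--Zerner flat tube theorem.

\begin{proof}[Proof of Lemma~\ref{tube}]
Replacing $\varphi(s,t)$ by $e^{i\beta st}\varphi(t,s)$ changes the sign of $\beta$ and exchanges $J_1$ and $J_2$. So we may assume $\beta\ge0$. Let $k_\varepsilon(z)\coloneqq(\pi\varepsilon)^{-1/2}e^{z^2/\varepsilon}$ and
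\[
\Psi_\varepsilon(z,w)\coloneqq\int_{\R^2}\varphi(s,t)\,k_\varepsilon(z-is)\,k_\varepsilon(w-it)\,ds\,dt .
\]
This function is entire, and it is bounded when $\Re z$ and $\Re w$ are bounded. Moreover, $\Psi_\varepsilon(is,it)\to\varphi(s,t)$ as $\varepsilon\to0$. We shift the contour in $s$ or in $t$, first for the entire functions in the definition of $\cK$, and then pass to the limit by dominated convergence. This gives
\begin{equation}\label{bounds}
|\Psi_\varepsilon(z,w)|\le\begin{cases}1&\text{if }\Re z\in\{0,\frac12\},\ \Re w=0,\\ e^{\beta^2\varepsilon/16}e^{-\beta\Im z/2}&\text{if }\Re z=0,\ \Re w=\frac12 .\end{cases}
\end{equation}

For $\Im\zeta>0$, let
\[
z(\zeta)\coloneqq\frac1{2\pi i}\ln\frac\zeta{\zeta+1-\eta},\qquad w(\zeta)\coloneqq\frac1{2\pi i}\ln\frac{\zeta-\eta}\zeta .
\]
Their real parts lie in $(0,\frac12)$. On the real axis, $\Re z=\frac12$ on $(\eta-1,0)$ and $\Re w=\frac12$ on $(0,\eta)$. Each real part vanishes outside the closure of its interval. On $(0,\eta)$, we have $\Im z=\frac1{2\pi}\ln\frac{\zeta+1-\eta}\zeta$, and so $\int_0^\eta\Im z\,d\zeta=\frac{h(\eta)}{2\pi}$. The outer function
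\[
G(\zeta)\coloneqq\exp\Big(-\frac\beta{2\pi i}\int_0^\eta\frac{\Im z(\lambda)}{\lambda-\zeta}\,d\lambda\Big)=1-\frac{i\beta h(\eta)}{4\pi^2\zeta}+O(|\zeta|^{-2})
\]
has boundary modulus $e^{-\beta\Im z/2}$ on $(0,\eta)$ and $1$ elsewhere. By \eqref{bounds}, the function $\Psi_\varepsilon(z(\zeta),w(\zeta))/G(\zeta)$ is bounded by $e^{\beta^2\varepsilon/16}$ in the upper half-plane.

Let $f\in H^\infty$ be a weak-$*$ limit point of these functions as $\varepsilon\to0$. Then $|f|\le1$. For almost every real $\zeta\notin[\eta-1,\eta]$, we have $f=\varphi(\Im z,\Im w)/G$. As $\zeta\to\pm\infty$, we have $\Im z\sim\frac{1-\eta}{2\pi\zeta}$ and $\Im w\sim\frac\eta{2\pi\zeta}$. Therefore
\[
f(\zeta)=1-\frac{i\kappa}{2\pi\zeta}+o(|\zeta|^{-1}),\qquad\kappa\coloneqq(1-\eta)J_1+\eta J_2-\frac{\beta}{2\pi}h(\eta).
\]
The function $(\zeta+i)(f(\zeta)-1)$ lies in the Smirnov class and has bounded boundary values. Hence it is their Poisson integral, and it tends to $-i\kappa/(2\pi)$ along the imaginary axis as well. Thus $f(iy)=1-\frac\kappa{2\pi y}+o(y^{-1})$ as $y\to\infty$. Since $|f|\le1$, we conclude that $\kappa\ge0$.
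\end{proof}

The optimal junction is the vacuum of the chiral Fermi field. Its entropies are known \cite{CH,LX,BC}. We derive them in the form we need.

\begin{proof}[Proof of Lemma~\ref{hardy}]
Let $P$ be the projection onto the Hardy space in $L^2(\R)$, and let
\[
A=(0,1),\quad B=(1,\infty),\quad C=(-\infty,-r),\quad D=(-r,0).
\]
The Cayley transform turns these intervals into four arcs of the circle. For arcs $X,Y$ at positive distance, the kernel of $XPY$ is smooth up to the boundary, so $XPY\in\cS$. For $APBPC$, we split $B$ into an arc away from $A$ and an arc away from $C$. The other triple products are treated in the same way. Hence $P$ is a junction. The operator $Z$ is a Toeplitz operator with piecewise constant symbol. Its index is minus the winding number of the polygon through the values of the symbol \cite{BS}, which gives $-1$.

For $x\in[0,1]$, we have
\begin{equation}\label{hint}
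h(x)=\int_0^\infty\ln\frac{(t+x)(t+1-x)}{t(t+1)}\,dt .
\end{equation}
Let $m\coloneqq t+b+\alpha a+\gamma c$ with $\alpha,\gamma\in[0,1]$, and let $R_\lambda\coloneqq(m+\lambda)^{-1}P$ for $\lambda\ge0$. The symbol of $m+\lambda$ equals $|g|^2$ for an outer function $g$, and $R_\lambda=g^{-1}P\bar g^{-1}$. As $|g|$ is constant on $A$ and on $C$, we get, for every $p$,
\[
\|AR_\lambda C\|_p^2=\frac{\|APC\|_p^2}{(t+\lambda+\alpha)(t+\lambda+\gamma)} .
\]
The resolvent formula for the logarithm gives
\[
-\partial_\alpha\partial_\gamma\ln m=\int_0^\infty\big(R_\lambda aR_\lambda cR_\lambda+R_\lambda cR_\lambda aR_\lambda\big)\,d\lambda .
\]
The integrand has trace norm $O((t+\lambda)^{-3})$ and trace $-\partial_\lambda\|AR_\lambda C\|_2^2$. Integrating over $\lambda,\alpha,\gamma$, we find
\begin{multline*}
\tr\big(\ln(t+a+b)+\ln(t+b+c)-\ln(t+b)-\ln(t+a+b+c)\big)\\=\|APC\|_2^2\,\ln^2(1+1/t).
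\end{multline*}
The same holds with $d$ in place of $b$.

We insert \eqref{hint} into \eqref{I1}. The integrals over $t\ge\varepsilon$ define uniformly admissible functions which converge uniformly to $h$. So Corollary~\ref{transfer} and \eqref{interpol} allow us to exchange trace and integral. This gives
\[
I_1=2\|APC\|_2^2\int_0^\infty\ln^2(1+1/t)\,dt=\frac{2\pi^2}3\int_0^1\!\!\int_r^\infty\frac{dy\,dx}{4\pi^2(x+y)^2}=\frac16\ln\Big(1+\frac1r\Big).
\]
In the same way, $I_2=\frac{2\pi^2}3\|BPD\|_2^2=\frac16\ln(1+r)$.

Now let $r=1$, and identify the negative half-line with the positive one by reflection. Then $D$ and $C$ become copies of $A$ and $B$, and the diagonal blocks of $P$ are $n$ and $1-n$. After multiplying the second summand by $i$ or $-i$, the off-diagonal block has the kernel $(2\pi(x+y))^{-1}$. This operator is non-negative and its square is $n-n^2$. Hence $P=\tilde E\tilde E^*$ and $\cM=\frac16\ln2$.

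Complex conjugation reverses the index and preserves $I_1$, $I_2$ and $\cM$. Direct sums give every $\nu$.
\end{proof}

\section{Proof of Lemma~\ref{local}}\label{appB}

\begin{proof}
(a) By the diamagnetic inequality, $\|1_je^{-tH}1_k\|_2$ has a Gaussian bound in $|j-k|$ for each $t>0$. Write $e^{-H}=(e^{-H/m})^m$ with $m\ge2$, and insert $\sum_k1_k$ after each factor. H\"older's inequality and the $p$-triangle inequality give $\sup_j\|1_je^{-H}\|_{2/m}<\infty$. As $e^HP$ is bounded, $\sup_j\|1_jP\|_p<\infty$ for all $p>0$.

The Riesz integral for $P$ and the Combes--Thomas estimate show that $\|1_jP1_k\|_\infty$ decays exponentially in $|j-k|$. The claim follows from $\|K\|_p^2\le\|K\|_\infty\|K\|_{p/2}$.

(b) Let $\Gamma$ be the set of vertices, that is, $\{q_+,q_-\}$ or the common vertex of the quadrants. If $j$ and $k$ lie in opposite regions, then
\begin{equation}\label{opposite}
\operatorname{dist}(j,\Gamma)\le2|j-k| .
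\end{equation}
Any three different regions include two opposite ones. Expand $XPY$, for opposite regions, and $XPYPY'$, for different regions, into cells. By \eqref{opposite} and locality, the $p$-th powers of the $p$-Schatten quasi-norms of the terms are summable for every $p\le1$. The bound does not depend on $L$ or on the vertex. This proves the junction property.

Suppose that the quadrants are ordered counterclockwise, and let $\mu\coloneqq A+iB-C-iD$. There is a constant $\theta$ with $\Re(e^{i\theta}\bar u\mu)\ge\frac12$ outside a finite set of cells. The operators $1_jP$ and $[P,u]$ are compact by locality. Hence $(P\bar uP)(P\mu P)$ is a compact perturbation of an invertible operator on $\Ran P$, and $\ind(P\mu P)=\nu(P)$. For the clockwise order, we replace $u$ by $\bar u$ and obtain $-\nu(P)$.
\end{proof}

\end{document}
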